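\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathrm{T}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\DD}{\Delta^{\bullet}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{Cosimplicial models for the Goodwillie tower without analyticity}
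\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eldred showed that totalizing a homotopy functor $F$ over the joins $\sk_k\DD*X$ gives the limit of a tower of Goodwillie's constructions $\T_n^{k+1}F$. For analytic functors she deduced a model for the limit of the Taylor tower. We determine what holds without analyticity. For every functor we compare her two towers stage by stage and obtain a cosimplicial formula for each $\PP_nF$. For every functor to rational spectra, iterating her construction reaches $\PP_\infty F$ after $\omega+2$ steps, and in general no sooner. For functors to $K(h)$-local spectra, being fixed by the construction is equivalent to convergence of the Taylor tower exactly when $h\le1$. The counterexample at height two answers a question of Anel, Biedermann, Finster and Joyal.
\end{abstract}

\maketitle

\section{Introduction}

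Write $\sk_k\DD$ for the cosimplicial space of $k$-skeleta of simplices, and $*$ for the join. Any space $X$ coaugments $\sk_k\DD*X$. For $k=0$ this is the \v{C}ech conerve of $X\to\pt$. When $X$ is connected, its totalization is $\mathbb Z_\infty X$, by work of Hopkins \cite{Ho} and Goerss \cite{Goe}. Eldred placed this result in Goodwillie calculus. For any homotopy functor $F$ she proved \cite[Theorem 1.2]{El} that
\begin{equation}\label{eq:eldred}
\Tot F(\sk_k\DD*X)\simeq\lim_n\T_n^{k+1}F(X).
\end{equation}
She deduced \cite[Corollary 1.4]{El} that both sides are $\PP_\infty F(X)$ when $F$ is $\rho$-analytic and $k\ge\rho-\mathrm{conn}(X)-1$.

In this paper we refine \eqref{eq:eldred} to the finite stages of the towers, and we study its relation to $\PP_\infty F$ when nothing is assumed about $F$.

We work with $\infty$-categories, so all limits and colimits are homotopy invariant. The source $\cC$ of our functors has finite colimits and a terminal object $\pt$. The target $\cD$ is spaces or a presentable stable $\infty$-category. Recall from \cite{G3} that
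\[
\T_nF(X)=\lim_{\emptyset\ne U\subseteq[n]}F(U*X),\qquad
\PP_nF=\colim_k\T_n^kF,\qquad \PP_\infty F=\lim_n\PP_nF.
\]
We write $\Tot_m$ for the limit over $\Delta_{\le m}$.

\begin{thm}\label{thm:stage}
Let $F\colon\cC\to\cD$ be any functor, and let $n,k\ge0$.
\begin{enumerate}
\item There are natural maps under $F(X)$
\[
\Tot_{n(k+1)}F(\sk_k\DD*X)\to\T_n^{k+1}F(X)\to\Tot_{n+k}F(\sk_k\DD*X).
\]
For fixed $k$ they give mutually inverse pro-equivalences of towers.
\item There is a natural equivalence under $F(X)$
\[
\PP_nF(X)\simeq\colim_k\Tot_{n(k+1)}F(\sk_k\DD*X).
\]
\item The index $n(k+1)$ cannot be lowered. If $m<n(k+1)$, then for some $F$ and $X$ the map $F(X)\to\PP_nF(X)$ does not factor through $\Tot_mF(\sk_k\DD*X)$.
\end{enumerate}
\end{thm}

Passing to the limit in (1) recovers \eqref{eq:eldred}. When $F$ is already $n$-excisive, $\Tot_{n(k+1)}$ was known to return $F$ by Eldred's thesis. Bauer, Eldred, Johnson and McCarthy \cite{BEJM} recall that result and prove related pro-equivalences for the polynomial approximations of a functor that commutes with realizations. In Theorem \ref{thm:stage} the totalizations are applied to $F$ itself.

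To discuss $\PP_\infty F$ we need some more notation. Put
\[
\R F(X)=\Tot F(\sk_0\DD*X)=\lim_n\T_nF(X).
\]
We say that $F$ \emph{satisfies descent} if the natural map $t\colon F\to\R F$ is an equivalence. Define $\R^\alpha F$ for all ordinals by $\R^{\alpha+1}F=\R\R^\alpha F$, taking colimits at limit ordinals. Both sides of \eqref{eq:eldred} are $\R^{k+1}F(X)$, so
\[
\R^\omega F(X)\simeq\colim_k\Tot F(\sk_k\DD*X).
\]
The functor $\PP_\infty F$ satisfies descent, and this gives comparison maps $\R^\alpha F\to\PP_\infty F$. Call $X$ \emph{based} if it admits a map $\pt\to X$. For spaces this means nonempty.

\begin{thm}\label{thm:rational}
Let $F\colon\cC\to\Sp_\Q$ be any functor to rational spectra.
\begin{enumerate}
\item If $k\ge1$, or if $k=0$ and $X$ is based, then
\[
\PP_\infty F(X)\simeq\Tot\,(\R^\omega F)(\sk_k\DD*X).
\]
For based $X$, the fibres of $\T_n\R^\omega F(X)\to\PP_nF(X)$ form a tower in which every transition map is null.
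\item If $\cC$ is cocomplete and $F$ commutes with sifted colimits, then (1) holds with $F$ in place of $\R^\omega F$.
\item There is a functor $F$ on finite spaces with $\PP_\infty F=0$ for which $\R^\omega F(S^0)\ne0$ and $\R^{\omega+1}F(\emptyset)\ne0$. The restriction on $k$ is also necessary in (2).
\end{enumerate}
\end{thm}

Thus $\PP_\infty F\simeq\R^{\omega+2}F$ for all rational $F$. On based objects $\omega+1$ steps suffice, and both ordinals are optimal. Part (2) applies, for instance, to the forgetful functor on commutative algebras between $A$ and $B$, for any map $A\to B$ of rational $\mathbb E_\infty$-rings. It identifies $\Tot(\sk_1\DD\otimes_AB)$ with the limit of the Taylor tower at $A$. Results of this kind were known under connectivity hypotheses \cite{BEJM}. See also Bhatt's comparison of Adams completion with derived de Rham cohomology \cite{Bh}.

One would like descent to be equivalent to convergence of the Taylor tower for every functor. Our last theorem decides this for each Morava $K$-theory. Fix a prime $p$, and put $K(0)=H\Q$ and $K(\infty)=H\mathbb F_p$. For $K(h)$-local targets, colimits are formed $K(h)$-locally.

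\begin{thm}\label{thm:height}
Descent characterizes convergence for functors to $K(h)$-local spectra if and only if $h\le1$. More precisely:
\begin{enumerate}
\item Let $h\le1$ and $F\colon\cC\to\Sp_{K(h)}$. Then $F\to\PP_\infty F$ is an equivalence if and only if $F$ satisfies descent. For arbitrary $F$ we have $\R^{\omega_1}F\simeq\PP_\infty F$.
\item Let $2\le h<\infty$. There is a nonzero functor $H$ from finite spaces to $K(h)$-modules that satisfies descent and has $\PP_nH=0$ for all $n$. The space-valued functor $\Omega^\infty H$ is likewise nontrivial, satisfies descent, and has trivial Taylor tower.
\item There is a functor $F$ from spaces to $H\mathbb F_p$-modules, commuting with sifted colimits, such that no map $\R^\alpha F\to\PP_\infty F$ is an equivalence. The functor $\R^{\omega_1}F$ satisfies descent but is not the limit of its Taylor tower.
\end{enumerate}
\end{thm}

We record two consequences. Eldred suggested that her models should detect the true radius of convergence of a functor \cite[Remark 1.7]{El}. At heights $0$ and $1$ they do so for every functor.

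\begin{cor}
Let $h\le1$, and let $F$ be a functor from spaces to $K(h)$-local spectra. The Taylor tower converges to $F$ on all $\rho$-connected spaces if and only if $F(X)\to\Tot F(\sk_0\DD*X)$ is an equivalence for all $\rho$-connected $X$.
\end{cor}

\begin{proof}
The $\rho$-connected spaces are closed under $U*-$. Since $\PP_\infty F$ satisfies descent, convergence implies the stated condition. For the converse, apply Theorem \ref{thm:height}(1) to $U\mapsto F(U*X)$ on finite spaces, and evaluate at $U=\emptyset$.
\end{proof}

Anel, Biedermann, Finster and Joyal study the $\infty$-topos $\cS[U_\infty]$ that classifies $\infty$-connected objects \cite{ABFJ}. It maps to the $\infty$-category of formal Goodwillie towers of functors from finite spaces to spaces. The question whether this map is an equivalence is posed in \cite{Jo}.

\begin{cor}
The functor from $\cS[U_\infty]$ to formal Goodwillie towers is not conservative. In particular it is not an equivalence.
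\end{cor}

\begin{proof}
The $\infty$-topos $\cS[U_\infty]$ is the topological part of the localization given by evaluation at $\pt$ \cite[\S1.1]{ABFJ}. Its objects are therefore the functors that are local for all subfunctors of $\Map(Y,-)$ containing $Y\to\pt$, with $Y$ finite. Such a subfunctor agrees with $\Map(Y,-)$ on highly connected spaces, so $\R^l$ inverts its inclusion for large $l$. If $F$ satisfies descent, then $\Map(W,F)$ is a retract of $\Map(\R^lW,F)$, naturally in $W$. Hence $F$ is local. Now take $F=\Omega^\infty H$.
\end{proof}

\begin{rem}
We do not determine whether the index $n+k$ in Theorem \ref{thm:stage}(1) can be raised, or the least ordinal that suffices in Theorem \ref{thm:height}(1) when $h=1$.
\end{rem}

\subsection{Organization}
Section \ref{sec:bkgd} collects the formal properties of joins and of $\R$. Theorems \ref{thm:stage}, \ref{thm:rational} and \ref{thm:height} are proved in Sections \ref{sec:stage}, \ref{sec:rational} and \ref{sec:height}.

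\section{Background}\label{sec:bkgd}

We write $\cS$ for spaces, $\cF$ for finite spaces and $\cF_*$ for finite pointed spaces. From \cite{G3} and \cite[\S6.1]{HA} we use the following facts. The functor $\PP_n$ preserves finite limits and inverts $F\to\T_nF$. It preserves colimits when $\cD$ is stable. If $F$ is $n$-excisive, then $F\simeq\T_mF$ for all $m\ge n$.

\subsection{Joins and change of source}\label{sec:source}
For $U\in\cF$ and $X\in\cC$, the join $U*X$ is the pushout of $X\leftarrow U\otimes X\to U\otimes\pt$. A functor that preserves pushouts and terminal objects commutes with joins. Precomposition with it therefore commutes with $\T_n$, $\PP_n$ and $\R^\alpha$. We use this for the forgetful functor $\cF_*\to\cF$ and for
\[
\cF\to\cC,\quad U\mapsto U*X,\qquad\qquad\cF_*\to\cC,\quad K\mapsto K\wedge X.
\]
The second is defined once a map $\pt\to X$ is chosen. These two functors send $\emptyset$ and $S^0$, respectively, to $X$. If $K$ is pointed and $[j]=\{0,\dots,j\}$ is regarded as a discrete space, then $[j]*K\simeq\bigvee_j\Sigma K$.

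\subsection{Weights}
A \emph{weight} is a functor $W\colon\cF\to\cS$. It defines a functor
\[
[W,F](X)=\lim_{(U,\ w\in W(U))}F(U*X).
\]
This construction takes colimits of weights to limits, and it takes $h^U=\Map(U,-)$ to $F(U*-)$. The weight $h^\emptyset$ is terminal, so any map $W\to W'$ induces a map $[W',F]\to[W,F]$ under $F$. Describing $\T_n$ by colimits of corepresentable functors is also the approach of \cite{ABFJ18}. Put
\[
s^k_m=\colim_{\Delta_{\le m}^{\op}}h^{\sk_k\Delta^j},\qquad
t^k_n=\colim_{(\Delta_{\le n}^{\op})^{k+1}}h^{[j_0]*\cdots*[j_k]}.
\]
The poset of nonempty subsets of $[m]$ is left cofinal in $\Delta_{\le m}$ \cite[Theorem 6.7]{Si}. Hence
\[
[s^k_m,F]=\Tot_mF(\sk_k\DD*-),\qquad[t^k_n,F]=\T_n^{k+1}F.
\]
It also follows that $s^k_m$ and $t^k_n$ are colimits of weights $h^U$, with $U$ a $(k-1)$-connected space, over finite posets of dimension $m$ and $n(k+1)$. Obstruction theory gives the following, where $(-1)$-connected means nonempty.

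\begin{lem}\label{lem:obs}
Suppose that $W(Y)$ is $\ell$-connected for all $(k-1)$-connected $Y$. Then $\Map(s^k_m,W)$ is $(\ell-m)$-connected and $\Map(t^k_n,W)$ is $(\ell-n(k+1))$-connected.
\end{lem}

\subsection{Iterating $\R$}
Polynomial functors satisfy descent, and so do their limits, in particular $\PP_\infty F$. The next lemma is a version of the usual argument about the plus construction for sheaves; compare \cite[\S6.2.2]{HTT}.

\begin{lem}\label{lem:iterate}
Let $\cD$ be stable. Then $\PP_n$ inverts $F\to\R^\alpha F$ for all $n$ and $\alpha$. If $\cD$ is compactly generated, then $\R^{\omega_1}F$ satisfies descent.
\end{lem}

\begin{proof}
We have $\R=[r,-]$, where $r(Y)=|Y^{\bullet+1}|$ is contractible for nonempty $Y$ and empty otherwise. The naturality square expressing $\R t\circ t\simeq t\R\circ t$ comes from a square of weights $r'\rightrightarrows r\to\pt$. Every mapping space into $r$ is empty or contractible, so the identity of $r$ is a diagonal filler. Put $Q=\fib(t)$. Taking fibres in the two directions shows that
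\[
t\colon QF\to\R QF\qquad\text{and}\qquad Q(t)\colon QF\to Q\R F
\]
are both null.

The map $QF\to\T_nQF$ factors through $\R QF$, so it is null. It is also a $\PP_n$-equivalence, so $\PP_nQF=0$. The first claim follows by transfinite induction.

For the second, $\R$ is a countable limit, so it commutes with $\omega_1$-filtered colimits. Thus $Q\R^{\omega_1}F=\colim_{\alpha<\omega_1}Q\R^\alpha F$. Each successor map in this system is null. Mapping in from compact objects shows that the colimit vanishes.
\end{proof}

\subsection{Negligible functors}
Call $W\colon\cF_*\to\Sp$ \emph{negligible} if it vanishes on all sufficiently highly connected spaces. For $F\colon\cF_*\to\Sp$ put
\[
\langle W,F\rangle=\colim_{j<\omega}\Nat(W,\R^jF),
\]
where $\Nat$ is the mapping spectrum. This is exact in $W$. It equals $\Nat(W,F)$ when $F$ satisfies descent. By the Yoneda lemma,
\[
\langle\Sigma^\infty_+\Map_*(K,-),F\rangle=\R^\omega F(K).
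\]

\begin{lem}\label{lem:negl}
If $W$ is negligible, then $\langle W,F\rangle=0$.
\end{lem}

\begin{proof}
The spectrum $\R^lW(K)$ is a limit of values of $W$ on $(l-1)$-connected spaces, so $\R^lW=0$ for large $l$. For any map $W\to\Sigma^i\R^jF$, its composite with $\Sigma^i\R^jF\to\Sigma^i\R^{j+l}F$ factors through $\R^lW$.
\end{proof}

\section{Proof of Theorem \ref{thm:stage}}\label{sec:stage}

The theorem follows from Lemma \ref{lem:obs} once we know the connectivity of the two families of weights.

\begin{lem}\label{lem:conn}
Let $e\ge0$, and let $Y$ be $(k+e-1)$-connected. Then
\begin{enumerate}
\item $s^k_m(Y)$ is $\bigl(m-1+e\lceil\frac{m+1}{k+1}\rceil\bigr)$-connected;
\item $t^k_n(Y)$ is $(n+k-1+e(n+1))$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the two cases together. Let $Z$ be the simplicial space $\Map(\sk_k\Delta^j,Y)$ in case (1), and the multisimplicial space $\Map([j_0]*\cdots*[j_k],Y)$ in case (2). In case (2) write $j=(j_0,\dots,j_k)$ and $|j|=\sum j_i$; in case (1) put $|j|=j$. Call $j$ \emph{omitted} if $j>m$ in case (1), or if some $j_i>n$ in case (2).

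\emph{The realization $|Z|$ is contractible.} This is the mapping space version of Eldred's cofinality statement. In case (1), the $j$th matching map is $Y\to\Map(\partial\Delta^j,Y)$ for $j\le k$, which is onto on $\pi_0$. For $j>k$ it is an equivalence. So $Z$ is a hypercover of a point, and $|Z|\simeq\pt$ by \cite[\S6.5.3]{HTT}. In case (2), $Z$ is in its last variable the \v{C}ech nerve of $Y\to\Map([j_0]*\cdots*[j_{k-1}],Y)$, which is onto on $\pi_0$. Realizing that variable removes one join factor. By induction $|Z|\simeq\Map(\emptyset,Y)=\pt$.

\emph{Fundamental groups.} We obtain $|Z|$ from $s^k_m(Y)$ or $t^k_n(Y)$ by attaching $D^{|j|}\times Z_j$, along its boundary and its degenerate part, for each omitted $j$. In case (2) nothing is attached when some $j_i=0$, because $Z$ is then constant in the other variables. So the attached cells have dimension greater than $m$ in case (1), and greater than $n+k$ in case (2). Our space is therefore simply connected if $m\ge2$, respectively $n+k\ge2$. In the remaining cases it is $Y$, or it is $Y*Y$ with $k=0$, and the estimate is immediate.

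\emph{Homology.} On integral chains, the same filtration has quotients $\Sigma^{|j|}N_j$. Here $N_j$ is the total fibre of the cube of face maps that delete vertices other than $0$.

In case (1) the cube is indexed by subsets $T\subseteq\{1,\dots,j\}$. Collapsing the star of the vertex $0$ identifies $\sk_k\Delta^{\{0\}\cup T}$ with a wedge of $k$-spheres, one for each $(k+1)$-element subset $\sigma$ of $T$.

In case (2) the cube is indexed by subsets $T_i\subseteq\{1,\dots,j_i\}$. The union of the stars of the $k+1$ vertices labelled $0$ is contractible, since all intersections of these stars are cones. Collapsing it gives a wedge of $k$-spheres, one for each $\sigma\in T_0\times\cdots\times T_k$.

Both identifications are natural for inclusions. The cube of mapping spaces thus fibres over $Y$, with fibre over $y$ the cube of products $\prod_\sigma\Omega_y^kY$ and projections. By the K\"unneth theorem, $N_j$ is the colimit over $y\in Y$ of
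\[
\bigoplus_{\mathcal A}\ \bigotimes_{\sigma\in\mathcal A}\tilde C_*(\Omega^k_yY).
\]
The sum is over the sets $\mathcal A$ of $k$-simplices $\sigma$ as above that together contain every nonzero vertex. Each tensor factor is $e$-connective.

Let $j$ be omitted. In case (1) we have $|\mathcal A|\ge\lceil(m+1)/(k+1)\rceil$ and $|j|\ge m+1$. In case (2) no $\mathcal A$ exists unless every $j_i\ge1$, and then $|\mathcal A|\ge n+1$ and $|j|\ge n+k+1$. So the homology of $|Z|$ relative to our space vanishes below degree $m+1+e\lceil\frac{m+1}{k+1}\rceil$, respectively $n+k+1+e(n+1)$. The Hurewicz theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stage}]
(1) Lemmas \ref{lem:obs} and \ref{lem:conn}, with $e=0$, give maps
\[
s^k_{n+k}\to t^k_n\to s^k_{n(k+1)}.
\]
Applying $[-,F]$ gives the maps in the statement. Now fix $k$, and let $W$ belong to either of the sequences $(s^k_m)_m$ and $(t^k_n)_n$. The same lemmas show that $\Map(W,W')$ is connected for all $W'$ far enough along either sequence. So any two parallel composites of our maps and the structure maps become homotopic further along. We can therefore form one sequence of weights that alternates between the two families and contains a cofinal subsequence of each, with its structure maps. Applying $[-,F]$ gives the pro-equivalence.

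(2) Fix $n$, and put $a_k=s^k_{n(k+1)}$ and $b_k=t^k_n$. The ceiling in Lemma \ref{lem:conn}(1) is $n+1$ for $a_k$. So $a_k(Y)$ is $n(k+2)$-connected when $Y$ is $k$-connected, and $\Map(a_{k+1},a_k)$ is nonempty and connected. This defines the direct system in the statement, uniquely up to homotopy.

Let $W\in\{a_k,b_k\}$ and $W'\in\{a_{k+e},b_{k+e}\}$. The connectivity of $\Map(W',W)$ is at least
\[
e(n+1)-1-n(k+e+1)=e-1-n(k+1),
\]
which tends to infinity with $e$. As in (1), the towers $(a_k)$ and $(b_k)$ can be interleaved. Hence
\[
\colim_k[a_k,F]\simeq\colim_k[b_k,F]=\PP_nF.
\]

(3) Take $F(K)=\Sigma^\infty K^{\wedge n}$ on $\cF_*$, and $X=S^0$. Then $F(X)\to\PP_nF(X)$ is an equivalence and is nonzero on $\pi_0$. Each $\sk_k\Delta^j*S^0$ is a wedge of $(k+1)$-spheres, so $F$ takes it to an $n(k+1)$-connective spectrum. For $m<n(k+1)$ it follows that $\pi_0\Tot_mF(\sk_k\DD*S^0)=0$.
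\end{proof}

The mapping spaces between the weights $\colim_ms^k_m$ and $\colim_nt^l_n$ are contractible whenever the superscript of the source is at least that of the target. So \eqref{eq:eldred} is natural in $k$, as was used in the formula for $\R^\omega F$.

\section{Proof of Theorem \ref{thm:rational}}\label{sec:rational}

Let $\cE$ be the category of finite sets $d=\{1,\dots,d\}$, for $d\ge0$, and surjections. Put $\cM=\Fun(\cE^{\op},\Sp_\Q)$. Smash powers and diagonals define
\[
u\colon\cF_*\to\cM,\qquad u(K)(d)=H\Q\otimes K^{\wedge d}.
\]
We first prove the theorem for $u$, and then show that the functors of interest factor through $u$. The use of such diagrams in calculus goes back to Arone \cite{Ar}; see also \cite{AC}.

\subsection{The universal case}

\begin{lem}\label{lem:ext}
Let $A,B\in\cM$ and $a\in\mathbb Z$. Suppose that for every $d$ the homotopy of $A(d)$ is concentrated in degree $d+a$, and that of $B(d)$ in degree $d+a+1$. Then every map $A\to B$ is null.
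\end{lem}

\begin{proof}
Filtering $\cE$ by cardinality presents $\Nat(A,B)$ as the limit of a tower with layers $\mathrm{Hom}(\bar A(d),B(d))^{h\Sigma_d}$. Here $\bar A(d)$ is the cofibre of the map to $A(d)$ from the colimit of $A$ over the proper quotients of $d$. It has a finite filtration whose quotients are sums of spectra $\Sigma^iA(e)$. These are indexed by chains of $i$ noninvertible surjections from $d$ to a quotient with $e$ elements. Since $i\le d-e$, the homotopy of $\bar A(d)$ lies in degrees at most $d+a$.

Over $\Q$, mapping spectra and homotopy fixed points of finite groups are computed on homotopy groups. So every layer is $1$-connective. The tower then has vanishing $\pi_0$ and is surjective on $\pi_1$. Hence $\pi_0\Nat(A,B)=0$.
\end{proof}

\begin{prop}\label{prop:null}
Let $G=\bar G\circ u$, where $\bar G\colon\cM\to\Sp_\Q$ is exact. Then every transition map in the tower of functors $\fib(\T_nG\to\PP_nG)$ is null.
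\end{prop}

\begin{proof}
Put $Z_n=\fib(\T_nu\to\PP_nu)$. The functor $u(-)(d)$ is $d$-homogeneous. So $Z_n(S^0)(d)=0$ for $d\le n$, while for $d>n$
\[
Z_n(S^0)(d)=\Tot_n\bigl(H\Q\otimes(\sk_0\DD*S^0)^{\wedge d}\bigr).
\]
This cosimplicial spectrum is the $d$-fold suspension of a cosimplicial vector space; let $N$ be its normalized complex. The full totalization is $u(S^0)(d)=H\Q$, because polynomial functors satisfy descent. Thus $N$ has cohomology only in degree $d$. For $n<d$ the truncation $N^0\to\cdots\to N^n$ therefore has cohomology only in degree $n$. So $Z_n(S^0)(d)$ is concentrated in degree $d-n$.

By Lemma \ref{lem:ext}, the map $Z_{n+1}(S^0)\to Z_n(S^0)$ is null. Since $U*K\simeq(U*S^0)\wedge K$, we have $Z_n(K)\simeq Z_n(S^0)\otimes u(K)$, with the objectwise tensor product, naturally in $n$ and $K$. So $Z_{n+1}\to Z_n$ is null as a natural transformation.

The functor $\bar G$ commutes with $\T_n$, but it need not commute with $\PP_n$. Applying it gives fibre sequences
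\[
\bar GZ_n\to\T_nG\to\bar G\PP_nu
\]
whose third terms are $n$-excisive. For any functor $E$ write $E_{>n}=\fib(E\to\PP_nE)$. This construction is exact and kills $n$-excisive functors. Since $\PP_n\T_nG\simeq\PP_nG$, we get an equivalence of towers
\[
(\bar GZ_n)_{>n}\simeq(\T_nG)_{>n}\simeq\fib(\T_nG\to\PP_nG).
\]
The transition map on the left is the composite
\[
(\bar GZ_{n+1})_{>n+1}\to(\bar GZ_n)_{>n+1}\to(\bar GZ_n)_{>n},
\]
and its first arrow is null.
\end{proof}

\subsection{Factoring through $u$}

\begin{prop}\label{prop:factor}
The following functors $\cF_*\to\Sp_\Q$ have the form $\bar G\circ u$ with $\bar G$ exact:
\begin{enumerate}
\item $\R^\omega F$, for any $F\colon\cF_*\to\Sp_\Q$;
\item the restriction of any functor $\cS_*\to\Sp_\Q$ that commutes with sifted colimits.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We use Arone's theorem \cite{Ar}, \cite[Theorem 3.6]{AK}. If the connectivity of $Y$ exceeds the dimension of $K$, then $f\mapsto(f^{\wedge d})_d$ induces an equivalence from $\Sigma^\infty_+\Map_*(K,Y)$ to the spectrum of maps of $\cE^{\op}$-diagrams $\Sigma^\infty K^{\wedge\bullet}\to\Sigma^\infty Y^{\wedge\bullet}$. The target is the limit of a tower of finite limits, and the connectivities of the layers tend to infinity. So the equivalence may be rationalized. Hence the natural map
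\[
H\Q\otimes\Sigma^\infty_+\Map_*(K,-)\to\Nat(u(K),u(-))
\]
has negligible cofibre for each $K$. Put $\bar G(A)=\langle\Nat(A,u(-)),F\rangle$, which is exact in $A$. Lemma \ref{lem:negl} shows that the induced natural map $\bar G(u(K))\to\R^\omega F(K)$ is an equivalence.

(2) Consider functors from finite pointed sets to vector spaces. By Pirashvili's theorem \cite{Pi}, the functors $S\mapsto\tilde\Q[S^{\wedge d}]$ are small projective generators, and the maps between them are freely spanned by the surjections. Passing to derived categories, every functor from finite pointed sets to $\Sp_\Q$ is a coend $N\otimes_{\cE}u(-)$ for some $N\colon\cE\to\Sp_\Q$. The same formula defines a functor on $\cS_*$ that commutes with sifted colimits. Such functors are determined by their restrictions to finite pointed sets. So we may take $\bar G=N\otimes_{\cE}-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}(1) and (2)]
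Let $G=\R^\omega F$ in (1), and $G=F$ in (2). By Lemma \ref{lem:iterate}, $\PP_nG\simeq\PP_nF$.

Suppose that $X$ is based. By Section \ref{sec:source} and Proposition \ref{prop:factor}, the functor $K\mapsto G(K\wedge X)$ satisfies the hypothesis of Proposition \ref{prop:null}. Evaluating at $S^0$ gives the statement about the tower of fibres. Taking limits gives $\R G(X)\simeq\PP_\infty F(X)$.

Now let $X$ be arbitrary and $k\ge1$. The spectrum $\R^k(\R G)(X)$ is a limit of values of $\R G$ on based objects. Therefore
\[
\Tot G(\sk_k\DD*X)\simeq\R^k(\R G)(X)\simeq\R^k\PP_\infty F(X)\simeq\PP_\infty F(X).\qedhere
\]
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:rational}(3)]
Let $B=\Q\times\Q$, and let $G(Y)$ be the underlying spectrum of the tensor $Y\otimes B$ in rational $\mathbb E_\infty$-rings. Then $G$ commutes with sifted colimits. Maps out of $B$ form a discrete space of idempotents, so $G(Y)=B^{\otimes\pi_0Y}$ for finite $Y$.

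For a functor $E$ write $E'=\fib(E\to E(\pt))$. The functor $G'$ vanishes on connected spaces, so $\PP_\infty G'=0$. On the other hand $G'(S^0)\ne0$. Moreover $G(\sk_0\DD)$ is the Amitsur complex of $\Q\to B$, whose only cohomology is $\Q$ in degree $0$. Hence the cosimplicial vector space $G'(\sk_0\DD)$ has $H^1\cong B/\Q\ne0$. Thus $\R G'(\emptyset)\ne0$, which shows that the restriction on $k$ is needed in (2).

We now construct $F$ so that $\R^\omega F$ is a reduced power of $G'$. For $j\ge1$, restrict $G$ to sets with at most $j$ elements, and resolve it by finite sums of the functors $\Q[\Map(S,-)]$. Keep the terms of the resolution in degrees $0,\dots,j$. Extend them to spaces by $Y\mapsto H\Q\otimes\Sigma^\infty_+Y^S$. This gives a polynomial functor $G_j$ and a map $G_j\to G$, with the following properties.
\begin{enumerate}
\item[(a)] If $Y$ is $c$-connected, so is $G_j'(Y)$.
\item[(b)] If $\dim Y\le j$, the homotopy of $G_j'(Y)$ lies in degrees at most $j^2+j$.
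\item[(c)] For fixed $i$ and finite $Y$, the map $\pi_iG_j'(Y)\to\pi_iG'(Y)$ is an isomorphism for large $j$.
\end{enumerate}
The first two are read off from the resolution. For (c), write $Y$ as the realization of a finite simplicial set. Both $G_j$ and $G$ are connective and commute with realizations, and they agree in degrees below $j$ on sets with at most $j$ elements.

Put $F_j=\tau_{\le j^2+j}G_j'$ and $F=\prod_jF_j$, so that $\R^kF=\prod_j\R^kF_j$. By (a), for each $j$ we have $\R^kF_j=0$ for large $k$. By (b) and descent for $G_j'$, the map $G_j'(Y)\to\R^kF_j(Y)$ is an equivalence when $j\ge\dim Y+k$. Passing to the colimit over $k$ and using (c), we get
\[
\pi_i\R^\omega F(Y)\cong\prod_j\pi_iG_j'(Y)\Big/\bigoplus_j\pi_iG_j'(Y)\cong\bigl(\pi_iG'(Y)\bigr)^\dagger,
\]
naturally in $Y$. Here $V^\dagger=\prod_{\mathbb N}V/\bigoplus_{\mathbb N}V$, an exact and faithful functor of $V$.

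So $\R^\omega F$ vanishes on connected spaces, and $\PP_\infty F=0$ by Lemma \ref{lem:iterate}. But $\R^\omega F(S^0)\ne0$, and $\pi_{-1}\R^{\omega+1}F(\emptyset)\cong(B/\Q)^\dagger\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

\subsection{Heights zero and one}
In (1), convergence always implies descent. If the converse holds, then Lemma \ref{lem:iterate} gives $\R^{\omega_1}F\simeq\PP_\infty\R^{\omega_1}F\simeq\PP_\infty F$. For $h=0$ the converse follows from Theorem \ref{thm:rational}. It remains to prove it for $h=1$, and by Section \ref{sec:source} we may take $\cC=\cF$.

Write $L=L_{K(1)}=L_{T(1)}$ and $\mathbb PE=\bigoplus_{d\ge0}(E^{\otimes d})_{h\Sigma_d}$. Let $\langle m\rangle$ denote the $m$-connected cover. We use two results.
\begin{enumerate}
\item[(B)] There is an $m\ge2$ with the following property. A map of $m$-connected spaces is a $K(1)$-homology equivalence if it is an isomorphism on $\pi_*[1/p]$ and on $v_1$-periodic homotopy groups. This is due to Bousfield \cite{Bo01}; see \cite[Proposition 2.11]{LMMT}.
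\item[(K)] For $2$-connected spectra $E$ there is a natural equivalence $L\mathbb PE\simeq L\Sigma^\infty_+\Omega^\infty E$. This is due to Kuhn \cite[\S2.5]{Ku06}.
\end{enumerate}

Let $M_r=S^1\cup_{p^r}e^2$. Choose $a\ge2$ so that $V=\Sigma^aM_r$ has a $v_1$ self-map $v\colon\Sigma^qV\to V$. Let $\Phi_v$ be the associated telescopic functor \cite{Ku08}, for which
\[
\Omega^\infty\Phi_vY=\colim_j\Map_*(\Sigma^{jq}V,Y).
\]

\begin{lem}\label{lem:split}
If $F\colon\cF_*\to\Sp_{K(1)}$ satisfies descent, then
\[
F(K\wedge V)\simeq\prod_{d\ge0}F_{(d)}(K),\qquad
F_{(d)}(K)=\bigl(K^{\wedge d}\otimes\Nat(\Phi_v^{\otimes d},F)\bigr)^{h\Sigma_d},
\]
naturally in $K$ and $F$.
\end{lem}

\begin{proof}
Put $E=DK\otimes\Phi_vY$, where $DK$ is the Spanier--Whitehead dual. The inclusion into the telescope gives a natural map $\Map_*(K\wedge V,Y)\to\Omega^\infty E$.

This map is a $v_1$-periodic equivalence. Indeed, some powers of the self-maps $v\wedge1$ and $1\wedge v$ of $V\wedge V$ are stably homotopic \cite{HS}, so inverting one inverts the other. The positive degree homotopy groups of both spaces are $p$-power torsion. So (B) applies to the $m$-connected covers.

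Bounded above spectra are $K(1)$-acyclic. Using (K) we therefore obtain natural maps
\begin{align*}
L\mathbb PE\simeq L\mathbb P(E\langle m\rangle)&\simeq L\Sigma^\infty_+\Omega^\infty(E\langle m\rangle)\\
&\simeq L\Sigma^\infty_+\bigl(\Map_*(K\wedge V,Y)\langle m\rangle\bigr)\to L\Sigma^\infty_+\Map_*(K\wedge V,Y).
\end{align*}
For fixed $K$, the cofibre of the last map is a negligible functor of $Y$. Now apply $\Nat(-,F)$ and Lemma \ref{lem:negl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}(1)]
Let $F\colon\cF\to\Sp_{K(1)}$ satisfy descent, and put $G=\fib(F\to\PP_\infty F)$. Then $G$ satisfies descent, and we must show that $G=0$.

Lemma \ref{lem:split} applies to the restrictions of $F$, $\PP_nF$ and $\PP_\infty F$ to $\cF_*$. The map $F_{(d)}\to(\PP_nF)_{(d)}$ is a retract of $F(-\wedge V)\to(\PP_nF)(-\wedge V)$, so it is a $\PP_n$-equivalence. Its source and target are $d$-excisive. Hence it is an equivalence for $n\ge d$. The construction $F\mapsto F_{(d)}$ preserves limits, so $F_{(d)}\simeq(\PP_\infty F)_{(d)}$. Therefore $G(K\wedge V)=0$ for all $K$.

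Next, $G(K\wedge M_r)\simeq\R^aG(K\wedge M_r)$ is a limit of values of $G$ on finite wedges of copies of $K\wedge V$. So $G(K\wedge M_r)=0$ for all $K$ and $r$.

The $M_r$ form a tower under $S^1$, with maps of degree $p$ on the top cell. This gives a natural map
\[
\colim_r\Map_*(K\wedge M_r,Y)\to\Map_*(\Sigma K,Y).
\]
For $Y$ highly connected, its fibre is the simply connected space $\Map_*(\Sigma^2K,Y)[1/p]$. This space is acyclic mod $p$, so the map is a $K(1)$-homology equivalence. Lemma \ref{lem:negl} gives
\[
G(\Sigma K)\simeq\lim_rG(K\wedge M_r)=0.
\]
Finally, for every $X\in\cF$ the spectrum $G(X)\simeq\R^2G(X)$ is a limit of values of $G$ on suspensions of pointed spaces. So $G=0$.
\end{proof}

\subsection{Finite heights at least two}
The example is suggested by the failure of (K) at these heights for spectra with nonzero $K(1)$-homology \cite[\S2.5]{Ku06}.

\begin{proof}[Proof of Theorem \ref{thm:height}(2)]
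For a finite space $Y$, let $E(Y)$ be the fibre of the map $KU\to KU^Y$ to the unreduced cochains on $Y$. Put $Z_c(Y)=\Omega^\infty\tau_{\ge c}E(Y)$. Fix an even $c\ge h+3$, and define
\[
H(Y)=\mathrm{Hom}(\Sigma^\infty Z_c(Y),K(h)).
\]
This is a covariant functor to $K(h)$-modules.

\emph{$H$ satisfies descent.} The functor $E$ takes pushouts to pullbacks, and $E(\pt)=0$. So $E(\sk_0\DD*Y)$ is the \v{C}ech nerve of $0\to E(Y)$, with terms $(\Sigma^{-1}E(Y))^j$. It follows that $Z_c(\sk_0\DD*Y)$ is the \v{C}ech nerve of $\pt\to Z_{c+1}(Y)$. Its realization is $Z_{c+1}(Y)$.

Thus $H(Y)\to\R H(Y)$ is induced by $Z_{c+1}(Y)\to Z_c(Y)$. The fibre of this map is an Eilenberg--Mac Lane space in degree $c-1\ge h+2$. Such spaces are $K(h)$-acyclic by \cite{RW}, and by \cite[Appendix]{JW} for $p=2$. So $H\simeq\R H$.

\emph{$H$ is nonzero.} The space $Z_c(\emptyset)$ is the $(c-1)$-connected cover of $BU$. Its tautological $K$-theory class restricts to a generator on a bottom cell $S^c$, so the space is not $K(1)$-acyclic. Bousfield proved that a $K(h)$-acyclic space is $K(i)$-acyclic for $1\le i\le h$ \cite{Bo99}. Hence $H(\emptyset)\ne0$.

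\emph{The Taylor tower vanishes.} Let $C$ be the cofibre of a $v_1$ self-map of a mod $p$ Moore space. Its reduced complex $K$-theory is zero, and its reduced $K(h)$-homology is nonzero. For every pointed $K$ we have $E(K\wedge C)=0$, and so $H(K\wedge C)=0$. By Section \ref{sec:source}, every $\PP_nH$ also vanishes on $K\wedge C$.

On $\cF_*$ the $n$th layer of the Taylor tower is $(\partial_n\otimes K^{\wedge n})_{h\Sigma_n}$ for a $K(h)$-module $\partial_n$ \cite{G3}. Its $n$th cross effect at $(C,\dots,C)$ is $\partial_n\otimes C^{\wedge n}$, and this must vanish. Since $\partial_n$ is a sum of shifts of $K(h)$, we get $\partial_n=0$. Also $H(\pt)=0$. So $\PP_nH$ vanishes on nonempty spaces, and then at $\emptyset$ because $\PP_nH\simeq\T_n\PP_nH$.

Finally, $\Omega^\infty$ commutes with $\R$ and $\PP_n$, and $\Omega^\infty H(\emptyset)$ is not contractible because $K(h)$ is periodic.
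\end{proof}

\subsection{Infinite height}

\begin{proof}[Proof of Theorem \ref{thm:height}(3)]
Let $I(Y)=\fib(H\mathbb F_p\otimes\Sigma^\infty_+Y\to H\mathbb F_p)$. For $j\ge1$ let $A_j=(\mathbb Z/p)^j$ permute $p^j$ tensor factors regularly. Put
\[
F_j(Y)=\Sigma^{-c_j}\bigl(I(Y)^{\otimes p^j}\bigr)_{hA_j},\qquad F=\bigoplus_{j\ge1}F_j,
\]
with integers $c_j$ to be chosen. The functor $F$ commutes with sifted colimits, and $F_j$ is $p^j$-homogeneous. So $\PP_1F=0$ and $\PP_\infty F=\prod_jF_j$.

Let $\bar\rho$ be the reduced real regular representation of $A_j$. Under the Thom isomorphism, $F_j(S^0)\to\Omega^kF_j(S^k)$ is the cap product with $e(\bar\rho)^k$ on $H_*(BA_j;\mathbb F_p)$. The Euler class $e(\bar\rho)$ is a product of nonzero linear forms in the polynomial part of $H^*(BA_j;\mathbb F_p)$, so it is not nilpotent. We can therefore choose $c_j$ and $x_j\in\pi_0F_j(S^0)$ so that $x_j$ has nonzero image in $\pi_0\Omega^jF_j(S^j)$.

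At stage $k$ of the following colimit, the $k$th component of the image of $(x_j)_j$ is nonzero. Hence
\[
\pi_0\PP_1(\PP_\infty F)(S^0)=\colim_k\prod_j\pi_0\Omega^kF_j(S^k)\ne0.
\]
By Lemma \ref{lem:iterate}, however, $\PP_1\R^\alpha F\simeq\PP_1F=0$ for every $\alpha$. So no $\R^\alpha F$ is equivalent to $\PP_\infty F$. The same lemma shows that $\R^{\omega_1}F$ satisfies descent and has the same Taylor tower as $F$.
\end{proof}

\end{document}
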